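# Archimedean zeta integrals for the spinor L-function and for GSpin(2n+1) × GL(r)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F=\mathbb R$ or $\mathbb C$. For every irreducible generic representation of $\mathrm{GSp}_4(F)$ we determine the exact set of Novodvorsky's zeta integrals. More generally, for $r\le n$ and all generic $\pi\times\tau$ on $\mathrm{GSpin}_{2n+1}(F)\times \mathrm{GL}_r(F)$, we show that the Rankin–Selberg integrals are entire multiples of the Langlands $L$-factor. Good sections produce every rapidly decreasing entire multiple if $r\le 2$, or if the exponents of $\tau$ differ by less than $1$. The constant $1$ is sharp.

## 1. Introduction

For a semisimple representation $\rho$ of the Weil group of $F$, let $\mathcal L(\rho)$ be Jacquet's space of meromorphic functions $\zeta$ such that $\zeta(s)/L(s,\rho)$ is entire and $\zeta$ decreases rapidly at infinity in every vertical strip. For $\rho\neq0$ it contains $L(s,\rho)$.

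Novodvorsky's integral for a Whittaker function $W$ on $\mathrm{GSp}_4(F)=\mathrm{GSpin}_5(F)$ is
$$Z_1(s,W,\chi)=\int_{F^\times}\int_F W\begin{pmatrix}a&&&\\&a&&\\&&1&\\&x&&1\end{pmatrix}\chi(a)|a|^{s-3/2}\,dx\,d^\times a .$$
Takloo-Bighash [TB, Theorem 5.1] treats the real components of global theta lifts from $\mathrm{GO}(2,2)$. He shows that for $K$-finite $W$ the quotients of these integrals by the spinor $L$-factor are entire and have no common zero. He then extends this to a family of principal series. The integral $Z_1$ is defined for all $n$ in §2, and we prove the following.

**Theorem 1.** *Let $n\ge2$. Let $\pi$ be any irreducible generic representation of $\mathrm{GSpin}_{2n+1}(F)$, with $2n$-dimensional Langlands parameter $\phi_\pi$, and let $\chi$ be any character of $F^\times$. Then $W\mapsto Z_1(\cdot,W,\chi)$ maps the smooth Whittaker model of $\pi$ onto $\mathcal L(\phi_\pi\otimes\chi)$.*

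*In particular, a single $W$ gives $Z_1(s,W,\chi)=L(s,\phi_\pi\otimes\chi)$. The quotients $Z_1/L$ for $K$-finite $W$ are entire and have no common zero.*

This is the case $r=1$ of the main result, Theorem 2.

**Previous results.**

* For $\mathrm{GSp}_4(\mathbb R)$, Moriyama [Mo], Ishii–Moriyama [IM] and Ishii [I] compute the integrals of particular vectors from explicit Whittaker functions. I claim no priority for the existence of a test vector in that case. Global entireness also follows from the transfer of Asgari–Shahidi [AS].
* For $\mathrm{SO}_{2n+1}\times\mathrm{GL}_r$, that is, for trivial central character, Soudry [So2] proved meromorphic continuation and the functional equation. This does not identify the poles in general.
* Ishii–Stade [IS] evaluate the real spherical integrals for $r=n-1,n,n+1$.
* Over $p$-adic fields, Loeffler [Lo] and Cheng [Ch] compare the integrals with the Langlands factor for $n=r=2$.
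* Jacquet [J] determined the exact space of archimedean integrals for $\mathrm{GL}_n\times\mathrm{GL}_r$. Jo–Yadav [JY] recently realized the Asai and exterior-square factors as finite sums of integrals.

**What is new.** To my knowledge, the following are new:

* divisibility by the Langlands factor for all generic representations and all $r\le n$;
* the exact description of the space of integrals;
* the counterexample showing sharpness;
* the functional equation for arbitrary central character in general rank.

The test vectors are smooth and are not claimed to be $K$-finite. The case $r>n$ is not treated.

I use Beuzart-Plessis's continuation argument [BP, §2.8], and an unfolding modelled on Soudry's proof of multiplicativity [So1]. The surjectivity proof follows the strategy of [J, §§12–14], also used in [JY].

## 2. Definitions and the main theorem

Fix $\psi(x)=e^{2\pi i\operatorname{tr}_{F/\mathbb R}x}$, the self-dual measure, and the normalized absolute value. Then
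$$\gamma(s,\rho)=\varepsilon(\rho)L(1-s,\rho^\vee)/L(s,\rho),$$
where the constant $\varepsilon(\rho)$ is unchanged when summands of $\rho$ are twisted by powers of $|\cdot|$.

Representations are Casselman–Wallach representations. An irreducible summand of a parameter is a unitary representation twisted by $|\cdot|^\kappa$ with $\kappa$ real. We call $\kappa$ its *exponent*. Let $N_k$ and $K_k$ be the upper unipotent and standard maximal compact subgroups of $\mathrm{GL}_k(F)$.

### The group

Let $G=\mathrm{GSpin}_{2n+1}(F)$ be split. It has cocharacter basis $e_0^*,\dots,e_n^*$, centre $e_0^*(F^\times)$, and roots $\pm e_i$, $\pm e_i\pm e_j$ for distinct $i,j\ge1$. The coroot of $e_i$ is $2e_i^*-e_0^*$.

The Siegel parabolic $P$ has Levi subgroup $m(\mathrm{GL}_n)\times e_0^*(F^\times)$, where $m(\operatorname{diag}(t_i))=\prod e_i^*(t_i)$. Its unipotent radical $U$ has abelianization $y:U\to F^n$, with $y(m(g)um(g)^{-1})=g\,y(u)$. The Whittaker character is
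$$m(u_0)u\mapsto\psi\Big(\sum_i (u_0)_{i,i+1}+y_n(u)\Big),\qquad u_0\in N_n,\ u\in U .$$

Let $\iota:\mathrm{GL}_2\to G$ be attached to the root $e_1$. Thus $\iota(\operatorname{diag}(a,1))=e_1^*(a)$ and $\iota(a1_2)=e_0^*(a)$. The element $\xi(a)=\iota\begin{pmatrix}1&a\\0&1\end{pmatrix}$ satisfies $y(\xi(a))={}^t(a,0,\dots,0)$. Let $K$ be the standard maximal compact subgroup, containing $m(K_n)$ and $\iota(K_2)$. Put
$$c=\iota\begin{pmatrix}0&1\\1&0\end{pmatrix}m(\operatorname{diag}(1,-1_{n-1}))\in K .$$
Then $c^2=1$, and $c$ represents the reflection in $e_1$. In the $(2n+1)$-dimensional representation it acts by $-1$ on the orthogonal complement of the first hyperbolic plane. It centralizes $m(\operatorname{diag}(1,\mathrm{GL}_{n-1}))$ and all root groups not involving $e_1$. Also
$$c\,e_1^*(a)\,c=e_0^*(a)e_1^*(a)^{-1}. \tag{2.1}$$

Let $\pi$ be irreducible and generic, with central character $\omega$. Twisting by a real power of the absolute value of the similitude character only shifts $s$, so we assume that $\omega$ is unitary. We have $\phi_\pi^\vee=\phi_\pi\otimes\omega^{-1}$. For a representation $\tau$ of $\mathrm{GL}_r(F)$, put $\tau^*=\tau^\vee\otimes\omega^{-1}$.

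### The integrals

Let $1\le r\le n$, and let $\tau$ be irreducible and generic, with $\psi^{-1}$-Whittaker functional $\lambda_\tau$. We denote vectors by their Whittaker functions, and right translation by $gW$. Put
$$\Psi(s,W\otimes W')=\int_{N_r\backslash \mathrm{GL}_r}\int_{M_{n-r,r}(F)}W\Big(m\begin{pmatrix}g&0\\x&1_{n-r}\end{pmatrix}\Big)W'(g)|\det g|^{s-n+r/2}\,dx\,dg .$$
For $r=1$ and $W'=\chi$, this defines $Z_1(s,W,\chi)$.

Let $H=\mathrm{GSpin}_{2r}(F)\subset G$ be generated by the centre, $m(\mathrm{GL}_r)$, and the root groups for $\pm(e_i+e_j)$, $i<j\le r$. Let $Q$ be its upper Siegel parabolic, with unipotent radical $U_H$ and opposite radical $\bar U_H$. Realize the normalized induced representation
$$I(s,\tau)=\operatorname{Ind}_Q^H(\tau|\det|^{s-1/2}\otimes\omega^{-1})$$
on the fixed space $I(\tau)$ of restrictions to $K_H=K\cap H$. With $K_H$ of volume one, the Rankin–Selberg integral of [So1] is, in Iwasawa coordinates,
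$$Z(s,W\otimes f)=\int_{K_H}\Psi(s,kW\otimes f(k))\,dk .$$
By Lemma 3 below, $\Psi$ and $Z$ converge for $\operatorname{Re}s\gg0$ and extend to the completed projective tensor products.

The element $c$ normalizes the maximal unipotent subgroup $m(N_r)\bar U_H$ of $H$. For $r\geq2$ it interchanges the simple roots $e_1-e_2$ and $-e_1-e_2$. Let $\psi_H$ be the $c$-invariant character of this subgroup that extends $\psi^{-1}$ on $N_r$. For $f\in I(s,\tau)$ define, by holomorphic continuation,
$$\mathcal W_f(h)=\int_{\bar U_H}\lambda_\tau(f(uh))\psi_H(u)^{-1}du .$$

Let $M(s):I(s,\tau)\to I(1-s,\tau^*)$ be the standard intertwining operator, composed with conjugation by $c$ when $r$ is odd. We use Shahidi's normalization:
$$\mathcal W_{M(s)f}(h)=\mathcal W_f(c^rhc^r). \tag{2.2}$$
Put $\mathsf M(s)(W\otimes f)=c^rW\otimes M(s)f$.

Following Piatetski-Shapiro and Rallis, *good sections* are sums of holomorphic sections and of images of holomorphic sections under the normalized operator. Starting from flat sections, we obtain the space
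$$\mathcal Z(\pi,\tau)=\{Z(s,v)+Z(s,\mathsf M(1-s)v'):\ v\in\pi\hat\otimes I(\tau),\ v'\in\pi\hat\otimes I(\tau^*)\}.$$

Throughout, $\pm$ denotes a sign independent of $s$, of the vectors, and of all continuous parameters. Its value is never needed.

**Theorem 2.** *Let $n\ge2$ and $1\le r\le n$. Let $\pi,\tau$ be irreducible and generic, and put $\rho=\phi_\pi\otimes\phi_\tau$.*

**(a)** *Every $Z(\cdot,v)$ lies in $\mathcal L(\rho)$. For each $s\in\mathbb C$ the functional $v\mapsto Z(s,v)/L(s,\rho)$ is continuous. Moreover,*
$$Z(1-s,\mathsf M(s)v)=\pm\gamma(s,\rho)Z(s,v). \tag{2.3}$$

**(b)** *$\mathcal Z(\pi,\tau)$ is a subspace of finite codimension in $\mathcal L(\rho)$. It equals $\mathcal L(\rho)$ if $r\le2$, or if any two exponents of $\tau$ differ by less than $1$.*

**(c)** *For $F=\mathbb R$, $r=4$ and every $n\ge4$, there are $\pi$ and $\tau$, with $\tau$ having exponents $-\frac12$ and $\frac12$, such that $\zeta(s)/L(s,\rho)$ vanishes at $s=\frac12$ for every $\zeta\in\mathcal Z(\pi,\tau)$.*

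Unitary generic representations of $\mathrm{GL}_r$ have exponents in $(-\frac12,\frac12)$. Thus equality holds whenever $\tau$ is a local component of a cuspidal representation. For $\mathrm{GSp}_4\times\mathrm{GL}_1$ and $\mathrm{GSp}_4\times\mathrm{GL}_2$ it holds for all generic representations.

For $r=1$, the space $I(\chi)$ is one-dimensional and $\mathsf M(s)$ is independent of $s$. So Theorem 1 follows from (a), (b) and the density of $K$-finite vectors.

## 3. Preliminaries

On $G$ and $\mathrm{GL}_k$, induction is normalized and is always from *lower* parabolic subgroups. We use four groups of known results.

**(A) Whittaker functionals and standard modules.** The Jacquet integral over the opposite unipotent radical continues holomorphically in the inducing parameter. It identifies the Whittaker functionals of the inducing representation with those of the induced representation [Wa, Ch. 15]. In particular, a principal series has the same Whittaker functions as any of its generic quotients.

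Every irreducible representation is a quotient of a principal series, by Casselman's theorem. Every irreducible generic representation is isomorphic to its standard module [Vo, Theorem 6.2]. Hence
$$\tau=\operatorname{Ind}\big(\textstyle\bigotimes_j\delta'_j|\det|^{\beta_j}\big),\qquad \beta_1\le\beta_2\le\cdots, \tag{3.1}$$
$$\pi=\operatorname{Ind}\big(\textstyle\bigotimes_i\delta_i|\det|^{\alpha_i}\otimes\pi_0\big),\qquad \alpha_1\le\alpha_2\le\cdots<0 . \tag{3.2}$$
Here $\delta_i,\delta'_j$ are unitary and square-integrable modulo the centre, and $\pi_0$ is a tempered generic representation of $\mathrm{GSpin}_{2n_0+1}(F)$. We call any representation of the form (3.1) *ordered*, even if it is reducible.

Letting $\alpha,\beta$ be arbitrary complex vectors, with $\omega$ fixed, gives *families*, which we realize in the compact picture. The integrals are defined for all members of a family. Principal series are a special case.

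**(B) Gamma factors** [Sh, Theorem 3.5]. Suppose $\pi,\tau$ are generic quotients of the principal series with characters $(\mu_1,\dots,\mu_n;\omega)$ and $(\chi_1,\dots,\chi_r)$. Then
$$\gamma(s,\phi_\pi\otimes\phi_\tau)=\gamma(s,\rho_{\rm ps}),\qquad \rho_{\rm ps}=\bigoplus_{i,j}(\mu_i\chi_j\oplus\omega\mu_i^{-1}\chi_j).$$

**(C) General linear groups** [J, Theorems 2.1, 2.3, 2.6]. Let $\Sigma,\tau$ be ordered representations of $\mathrm{GL}_n$ and $\mathrm{GL}_r$. For $r<n$ put
$$J(s,W\otimes W')=\iint W\begin{pmatrix}g&&\\x&1_{n-r-1}&\\&&1\end{pmatrix}W'(g)|\det g|^{s-(n-r)/2}dx\,dg .$$
The functions $J(\cdot,v)$, $v\in\Sigma\hat\otimes\tau$, fill $\mathcal L(\phi_\Sigma\otimes\phi_\tau)$. Theorem 2.6 of [J] concerns the integrals without $x$; the functional equation transfers it from the dual pair to $J$.

For $r=n$ the same holds for finite sums of the integrals $\int W(g)W'(g)\Phi(\mathbf eg)|\det g|^sdg$, extended to $\Sigma\hat\otimes\tau$. Here $\mathbf e=(0,\dots,0,1)$ and $\Phi\in\mathcal S(F^n)$.

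For $r=1<n$, put $w=\begin{pmatrix}0&1_{n-1}\\1&0\end{pmatrix}$ and $d(a)=\operatorname{diag}(a,1_{n-1})$. The functional equation reads
$$\gamma(s,\phi_\Sigma\otimes\chi)J(s,W\otimes\chi)=\pm\int_{F^\times}W(w\,d(a))\chi(a)|a|^{s+(n-3)/2}d^\times a. \tag{3.3}$$
For tempered $\Sigma$ and unitary $\chi$, both integrals converge absolutely on $0<\operatorname{Re}s<1$, with continuous seminorm bounds [J, §5].

We also use interpolation [J, Proposition 12.1 and Lemma 12.2]. Given a holomorphic germ at each pole of $L(s,\rho')$, some element of $\mathcal L(0)$ agrees with all these germs modulo $1/L(s,\rho')$.

**(D) Bounds** [Wa, §15.2], [BP, §2.6]. For diagonal $t\in\mathrm{GL}_k$, put
$$\|t\|=\max_i|t_i|^{\pm1},\qquad \langle t\rangle=\prod_{i=1}^k(1+|t_i/t_{i+1}|),\qquad t_{k+1}=1 .$$
Let $\delta_G,\delta_{\mathrm{GL}_r}$ be the modulus characters of the upper Borel subgroups. For every $l$ there is a continuous seminorm $p$ with
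$$|W(m(a)k)|\le p(W)\,\Xi(a)\langle a\rangle^{-l}\qquad(a\text{ diagonal},\ k\in K).$$
One may take:

* $\Xi(a)=\|a\|^d$ for some $d$ independent of $l$, locally uniformly in families;
* $\Xi(a)=\delta_G^{1/2}(m(a))\|a\|^\epsilon$ for any $\epsilon>0$, if $\pi$ is tempered;
* $\Xi(a)=\delta_G^{1/2}(m(a))|\det a|^{\eta}$ for some $\eta>0$, if $\pi$ is square-integrable.

Let a member of a family on $\mathrm{GL}_r$ have exponents $\kappa_1\le\dots\le\kappa_r$, repeated according to dimension. For each $\epsilon>0$, uniformly near that member,
$$|W'(tk)|\le p(W')\,\delta_{\mathrm{GL}_r}^{1/2}(t)\prod_i|t_i|^{\kappa_i}\,\|t\|^\epsilon. \tag{3.4}$$

**Lemma 3.** *Let $\kappa$ be the least exponent of $\tau$. The integrals $\Psi$ and $Z$ converge absolutely, are holomorphic, and are bounded on closed vertical strips by a continuous seminorm, in the following regions:*

1. *$\operatorname{Re}s\gg0$, locally uniformly in families;*
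2. *$\operatorname{Re}s>-\kappa$ if $\pi$ is tempered, locally uniformly in the parameter of $\tau$;*
3. *$\operatorname{Re}s>-\kappa-\eta$ if $\pi$ is square-integrable.*

*Proof.* Let $h=\begin{pmatrix}t&0\\x&1\end{pmatrix}$ and $\tilde t=\operatorname{diag}(t,1)$. Apply (D) to the translate of $W$ by $m\begin{pmatrix}1&0\\x&1\end{pmatrix}k$. Moderate growth gives
$$|W(m(h)k)|\le p(W)\,\Xi(\tilde t)\langle t\rangle^{-l}(1+\|x\|)^{d(l)} .$$

Now take the Iwasawa decomposition $h=uak'$. The maximal minors of the last $n-r$ rows give
$$1+\|x\|\ll|a_{r+1}\cdots a_n|\le\langle a\rangle^n .$$
The first bound in (D) therefore gives, for every $l'$,
$$|W(m(h)k)|\le p'(W)\|t\|^{d}(1+\|x\|)^{-l'},$$
with $d$ independent of $l'$.

Take a geometric mean of the two estimates, with small weight on the second, and then take $l'$ large. For all $\epsilon$ and $l$ we obtain
$$\int|W(m(h)k)|\,dx\le p''(W)\,\Xi(\tilde t)\|t\|^\epsilon\langle t\rangle^{-l}.$$

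We have $\delta_G^{1/2}(m(\tilde t))=\delta_{\mathrm{GL}_r}^{1/2}(t)|\det t|^{n-r/2}$ and $|t_i|\le\langle t\rangle$. By (3.4), the integrals in case 2 are thus dominated by
$$\int|\det t|^{\operatorname{Re}s+\kappa}\|t\|^{\epsilon}\langle t\rangle^{-l}\,d^\times t ,$$
with $\epsilon$ arbitrarily small and $l$ arbitrarily large. This converges, as one sees in the coordinates $t_i/t_{i+1}$. Case 3 has an extra factor $|\det t|^\eta$. In case 1, $\epsilon$ is replaced by a fixed constant. ∎

The diagonal action of $a1_r$, $a>0$, multiplies $\Psi(s,\cdot)$ by $|a|^{-r(s-r/2)}$. Differentiating shows that
$$\mathcal Z_0(\tau):=\{\Psi(\cdot,v_0):v_0\in\pi\hat\otimes\tau\}$$
is a $\mathbb C[s]$-module. Moreover,
$$\mathcal Z_0(\tau)=\{Z(\cdot,v):v\in\pi\hat\otimes I(\tau)\}. \tag{3.5}$$
Indeed, given $v$, take $v_0=\int_{K_H}(k\otimes1)v(k)\,dk$. Conversely, $\Psi$ is invariant under the diagonal $K_r$, so we may assume that $v_0$ is $K_r$-fixed. Then $v(k)=(k^{-1}\otimes1)v_0$ lies in $\pi\hat\otimes I(\tau)$, and $Z(s,v)=\Psi(s,v_0)$.

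Say that a function has *exponential growth* if it is $O(e^{C|\operatorname{Im}s|})$, for some $C$, on each closed vertical strip in its domain.

**Lemma 4** (cf. [BP, §2.8]). *Let $E^+(s,z)$ and $E^-(s,z)$ be functions with $z\in\mathbb C^d$. Assume the following.*

* *For every ball $\Omega$ there is $C$ such that $E^+$ is holomorphic on $\{\operatorname{Re}s>C\}\times\Omega$ and $E^-$ is holomorphic on $\{\operatorname{Re}s<-C\}\times\Omega$. Both have exponential growth, uniformly in $z$.*
* *For $z$ in a set $S$, both are restrictions of one entire function of $s$ of exponential growth.*
* *$S$ contains a nonempty open subset of $\mathbb R^d$ or of $(i\mathbb R)^d$.*

*Then $E^+$ and $E^-$ are restrictions of one entire function $E(s,z)$, of exponential growth in $s$.*

*Proof.* Take $\Omega$ large and $D>C$. For $|\operatorname{Re}s|<D$ put
$$E(s,z)=\frac1{2\pi i}\int_{\operatorname{Re}u=D}E^+(u,z)\frac{e^{(u-s)^2}}{u-s}du-\frac1{2\pi i}\int_{\operatorname{Re}u=-D}E^-(u,z)\frac{e^{(u-s)^2}}{u-s}du. \tag{3.6}$$
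This is holomorphic and has exponential growth. For $z\in S\cap\Omega$, Cauchy's formula identifies it with the given entire function.

By the identity theorem in $z$, it therefore equals $E^+$ on $C<\operatorname{Re}s<D$ and $E^-$ on $-D<\operatorname{Re}s<-C$, for all $z\in\Omega$. Let $D$ and $\Omega$ grow. ∎

## 4. The functional equation for $r=1$

Let $\Sigma$ be a representation of $\mathrm{GL}_n(F)$ with Whittaker functional $\lambda$. For $\varphi\in\operatorname{Ind}_{\bar P}^G(\Sigma\otimes\omega)$ and a row vector $x$, put
$$\hat\varphi(x)=\int_U\varphi(u)\psi(-x\,y(u))\,du .$$
We have $\varphi(m(g)h)=|\det g|^{-n/2}\Sigma(g)\varphi(h)$, and conjugation by $m(g)$ on $U$ has modulus $|\det g|^n$. So the Jacquet integral gives
$$W_\varphi(m(g))=|\det g|^{n/2}\lambda\big(\Sigma(g)\hat\varphi(\mathbf eg)\big) \tag{4.1}$$
in its range of convergence. Formula (4.1) also holds, for any $\Sigma$, when $\varphi$ is the section defined by a Schwartz function $U\to\Sigma$, extended by zero outside the open cell $\bar PU$.

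**Proposition 5.** *Let $\pi$ be a unitary principal series and $\chi$ a unitary character. For $0<\operatorname{Re}s<1$,*
$$Z_1(1-s,cW,\chi^*)=\pm\gamma(s,\phi_\pi\otimes\chi)Z_1(s,W,\chi).$$

*Proof.* Write $\pi=\operatorname{Ind}_{\bar P}^G(\Sigma_0\otimes\omega)$, with $\Sigma_0$ a unitary principal series. Deform $\Sigma_0$ to $\Sigma=\Sigma_0|\det|^z$. The parameter becomes $\phi=\phi_\Sigma\oplus\omega\phi_\Sigma^\vee$. We first take $z$ real and very negative, and $s$ in the strip
$$\mathcal S_z=\{\tfrac14\le\operatorname{Re}(s+z)\le\tfrac34\}.$$

*Step 1: convergence.* Put $\bar u_x=1+xE_{n1}$. Choose $d$ and a continuous seminorm $q$ on $\Sigma_0$ with two properties. First, $|\lambda(\Sigma_0(g)v)|\le\|g\|^dq(v)$. Second, on $\mathcal S_z$ both integrals in (3.3) for $\Sigma(\bar u_x)v$, with absolute values inside, are at most $(1+|x|)^dq(v)$. These choices are independent of $z$.

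For $z\ll0$, the usual convergence estimate for intertwining integrals gives $\int_Uq(\varphi(u))\,du<\infty$ for every section $\varphi$. We take vector-valued integrals in the Banach completion for $q$. Applying the estimate to derivatives of $\varphi$ shows that $\hat\varphi$ decreases rapidly.

Put $U'=\{u\in U:y_1(u)=0\}$. By the Sobolev inequality on $F$, the integral
$$\int_{U'}\varphi(u\xi(a))\psi(-y_n(u))\,du$$
converges absolutely for each $a$. It is a continuous integrable function of $a$, with Fourier transform $\hat\varphi(x,0,\dots,0,1)$. These facts justify the interchanges and the Fourier inversion in the next step.

*Step 2: a Mellin transform.* By (4.1),
$$Z_1(s,W_\varphi,\chi)=\int_FJ\big(s,\Sigma(\bar u_x)\hat\varphi(x,0,\dots,0,1)\otimes\chi\big)\,dx .$$
Apply (3.3). Since
$$w\,d(a)\bar u_x=(1+a^{-1}xE_{n-1,n})\,w\,d(a),$$
the factor $\bar u_x$ contributes $\psi(x/a)$. The $x$-integral is then Fourier inversion at $a^{-1}$.

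With $t=e_1^*(a)$ we have
$$\Sigma(d(a))\varphi(u\xi(a^{-1}))=|a|^{n/2}\varphi(tut^{-1}\xi(1)t).$$
Conjugation by $t$ on $U'$ preserves $y_n$ and has modulus $|a|^{n-1}$. Write $\xi=\xi(1)$ and $\lambda'=\lambda\circ\Sigma(w)$, and put
$$\Lambda(\varphi)=\int_{U'}\lambda'(\varphi(u\xi))\psi(-y_n(u))\,du,$$
$$Y(s,\varphi,\chi)=\int_{F^\times}\Lambda(e_1^*(a)\varphi)\chi(a)|a|^{s-1/2}d^\times a .$$
We obtain
$$\gamma(s,\phi_\Sigma\otimes\chi)Z_1(s,W_\varphi,\chi)=\pm Y(s,\varphi,\chi). \tag{4.2}$$
Both $Z_1$ and the Mellin transform $Y$ converge absolutely on $\mathcal S_z$.

*Step 3: $\Lambda(c\varphi)=\pm\Lambda(\varphi)$.* Let $N'=w^{-1}N_nw$ and $R=m(N')U'$. The roots of $R$ are $e_j$ and $e_j\pm e_1$ for $j\ge2$, and $e_j\pm e_k$ for $2\le j<k$. Thus $R$ is the unipotent radical of a parabolic subgroup whose Levi subgroup contains $\iota(\mathrm{GL}_2)$ and $c$. Also $R\cap\bar P=m(N')$.

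Let $\theta$ be the character of $R$ that is trivial on the root groups for $e_j\pm e_1$ and equals the Whittaker character on the others. It is $c$-invariant. Put $\theta_\xi(u)=\theta(\xi^{-1}u\xi)$. On $U'$ we have $\theta_\xi=\psi\circ y_n$.

For $b\in N'$, the element $m(b)^{-1}\xi^{-1}m(b)\xi$ lies in $U'$ and has $y_n=b_{n1}$. Hence
$$\theta_\xi(m(b))=\psi\Big(b_{n1}+\sum_{j=2}^{n-1}b_{j,j+1}\Big).$$
This is exactly the character by which $\lambda'$ transforms under $N'$. Therefore
$$\Lambda(\varphi)=\int_{m(N')\backslash R}\lambda'(\varphi(u\xi))\theta_\xi(u)^{-1}du .$$

A calculation with $2\times2$ matrices gives
$$p_0:=\xi c\xi^{-1}=\iota\begin{pmatrix}1&0\\1&1\end{pmatrix}e_0^*(-1)\,m(-1_n)\in\bar P ,$$
so $\varphi(p_0h)=\pm\varphi(h)$. The involution $p_0$ normalizes $R$ and $R\cap\bar P$, and preserves $\theta_\xi$ and the quotient measure. Since $(c\varphi)(u\xi)=\varphi(up_0\xi)$, the substitution $u\mapsto p_0up_0$ proves the claim.

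*Step 4: continuation.* By Step 3 and (2.1), the substitution $a\mapsto a^{-1}$ gives
$$Y(1-s,c\varphi,\chi^*)=\pm Y(s,\varphi,\chi),$$
already at the level of integrands. Thus $Y(s,\varphi,\chi)$ converges absolutely on both $\mathcal S_z$ and $1-\mathcal S_z$. It is therefore holomorphic and bounded between them. Likewise, $Z_1(s,W_\varphi,\chi)$ converges absolutely on $\mathcal S_z$ and for $\operatorname{Re}s\gg0$, hence in between.

Put
$$E^+=\frac{Z_1(s,W_\varphi,\chi)}{L(s,\phi\otimes\chi)},\qquad E^-=\pm\frac{Z_1(1-s,cW_\varphi,\chi^*)}{\varepsilon(\phi\otimes\chi)L(1-s,\phi\otimes\chi^*)} .$$
Use (4.2) for $(\varphi,\chi)$ and for $(c\varphi,\chi^*)$, together with $\varepsilon(\rho')\varepsilon(\rho'^\vee)=\pm1$. With suitable signs, $E^+$ on $\mathcal S_z$ and $E^-$ on $1-\mathcal S_z$ both equal
$$\frac{\pm Y(s,\varphi,\chi)}{\varepsilon(\phi_\Sigma\otimes\chi)\,L(1-s,\phi_\Sigma^\vee\otimes\chi^{-1})\,L(s,\phi_\Sigma^\vee\otimes\omega\chi)} .$$
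So for real $z\ll0$ they glue to an entire function, of exponential growth by Stirling's formula.

Lemma 4 extends this to $z=0$. There both integrals converge on $0<\operatorname{Re}s<1$ by Lemma 3, and $E^+=E^-$ is the assertion. ∎

## 5. The functional equation for unitary principal series

Let $\tau$ be the principal series with character $\chi=(\chi_1,\dots,\chi_r)$. By induction in stages, $I(\frac12,\tau)$ is the scalar-valued principal series $I_\chi$ induced from the Borel subgroup $B_H$ with positive roots $e_j\pm e_i$, $i<j\le r$.

The element $c$ normalizes $B_H$. By (2.1), $f^c(h)=f(chc)$ defines a bijection
$$I_\chi\to I_{\chi'},\qquad \chi'=(\chi_1^*,\chi_2,\dots,\chi_r).$$
Since $\psi_H$ is $c$-invariant, $\mathcal W_{f^c}(h)=\mathcal W_f(chc)$.

**Proposition 6.** *If $\pi$ is a unitary principal series and $\chi$ is unitary, then*
$$Z(\tfrac12,cW\otimes f^c)=\pm\gamma(\tfrac12,\phi_\pi\otimes\chi_1)\,Z(\tfrac12,W\otimes f). \tag{5.1}$$

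*Proof.* For $r=1$ this is Proposition 5, so let $r\ge2$. Allow $\chi_i$ to have exponent $\kappa_i$. By Lemma 3, both sides are holomorphic in $\chi$ when all $|\kappa_i|<\frac12$. We may therefore assume
$$|\kappa_1|<\kappa_2<\dots<\kappa_r<\tfrac12 .$$

The Jacquet integrals on $\mathrm{GL}_r$ for $\chi$ and $\chi'$ now converge absolutely. A change of variables shows that they satisfy (3.4) even with absolute values inside. So the proof of Lemma 3 justifies the following unfolding.

Insert the Jacquet integral into $Z$ and combine the integrations over $N_r$ and $N_r\backslash\mathrm{GL}_r$. Write $g=t\bar uk_1$, with $t$ diagonal, $\bar u$ lower unipotent and $k_1\in K_r$, and absorb $k_1$ into $K_H$. Up to a constant depending only on the measures,
$$Z(\tfrac12,W\otimes f)=\int_{K_H}\int_{(F^\times)^r}\int_{\bar V}W(m(t\bar v)k)f(k)\prod_{i=1}^r\chi_i(t_i)|t_i|^{i-n}\,d\bar v\,d^\times t\,dk .$$
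Here $\bar V\subset \mathrm{GL}_n$ consists of the lower unipotent matrices whose off-diagonal entries lie in the first $r$ columns.

Factor $t\bar v=\begin{pmatrix}t_1&0\\x&1_{n-1}\end{pmatrix}b$ with $b\in\operatorname{diag}(1,\mathrm{GL}_{n-1})$. Then
$$Z(\tfrac12,W\otimes f)=\int_{K_H}\int Z_1(\tfrac12,m(b)kW,\chi_1)\,f(k)\,d\nu(b)\,dk,$$
where the complex density $d\nu$ depends only on $\chi_2,\dots,\chi_r$.

Apply Proposition 5 to the inner $Z_1$. We have $c\,m(b)k=m(b)(ckc)c$. After the substitution $k\mapsto ckc$, the result is the same formula for $cW\otimes f^c$ and $\chi'$. ∎

Let $T_i$ be the rank-one intertwining operator that interchanges $\chi_i$ and $\chi_{i+1}$, normalized to preserve the Jacquet integral on $\mathrm{GL}_2$. By induction in stages it preserves the Jacquet integral on $\mathrm{GL}_r$. Hence it preserves both $Z$ and $\mathcal W$.

We recall its classical description (see [JL]). Put $\vartheta=\chi_{i+1}\chi_i^{-1}$. On $\mathrm{SL}_2$, a section is a homogeneous function on $F^2\setminus0$. It can be written
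$$f(x)=\int\Phi(tx)\vartheta(t)|t|\,d^\times t,$$
where $\Phi$ is $f$ times a fixed radial bump function. Then
$$T_if(x)=\int\hat\Phi(tx)\vartheta^{-1}(t)|t|\,d^\times t,$$
with $\hat\Phi$ the symplectic Fourier transform.

Thus $T_i$ is meromorphic, with poles only at those of $L(1,\vartheta^{-1})$. Suppose the exponent of $\vartheta$ stays in a compact subset of $(-\infty,1)$. Then the last integral converges, and $T_i$ satisfies seminorm bounds that are polynomial in the imaginary part of the parameter. This is because the Schwartz seminorms of $\Phi$ satisfy such bounds.

Now start from $\chi|\cdot|^{s-1/2}$. Apply $f\mapsto f^c$, and use the $T_i$ to move the new first character to position $r$. Repeat, moving the next one to position $r-1$, and so on. After $r$ rounds we obtain an operator
$$M_\chi(s):I_{\chi|\cdot|^{s-1/2}}\longrightarrow I_{(\chi_r^*,\dots,\chi_1^*)|\cdot|^{1/2-s}}$$
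satisfying (2.2). Its poles lie among those of
$$\prod_{i<j}L\big(2-2s,(\omega\chi_i\chi_j)^{-1}\big). \tag{5.2}$$
For $\operatorname{Re}s\ll0$ it is holomorphic and polynomially bounded in vertical strips, locally uniformly in $\chi$.

Write $\mathsf M_\chi(s)=c^r\otimes M_\chi(s)$. For unitary principal series, $r$ applications of Proposition 6 give
$$Z(1-s,\mathsf M_\chi(s)v)=\pm\gamma(s,\rho_{\rm ps})Z(s,v) \tag{5.3}$$
for pure tensors and $\operatorname{Re}s=\frac12$. By Lemma 3, it holds for all $v$ and $0<\operatorname{Re}s<1$.

Suppose an irreducible generic $\tau$ is a quotient of $\operatorname{Ind}\chi$. Then $\tau^*$ is a quotient of $\operatorname{Ind}(\chi_r^*,\dots,\chi_1^*)$. Normalize both quotient maps to respect Whittaker functionals. Then $M_\chi(s)$ descends to $M(s)$. Indeed, both satisfy (2.2), and $I(1-s,\tau^*)$ is irreducible for generic $s$ [SV], so its vectors are determined by their Whittaker functions.

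## 6. Proof of Theorem 2(a)

We apply Lemma 4 twice to functions of the form
$$E^+=\frac{Z(s,v)}{L(s,\rho)},\qquad E^-=\pm\frac{Z(1-s,\mathsf M_\chi(s)v)}{\varepsilon(\rho)L(1-s,\rho^\vee)}. \tag{6.1}$$
Here $v$ is a fixed vector in the compact picture of the principal series. The first hypothesis of Lemma 4 follows from Lemma 3, the bounds for $M_\chi(s)$, and Stirling's formula.

*Step 1: all principal series.* Take $\rho=\rho_{\rm ps}$ and vary all the $\mu_i$ and $\chi_j$, keeping $\omega$ fixed. At unitary parameters, $E^+$ is holomorphic on $\operatorname{Re}s>0$ and $E^-$ on $\operatorname{Re}s<1$. Both have exponential growth, and they agree by (5.3).

By Lemma 4, $Z(s,v)/L(s,\rho_{\rm ps})$ is entire in all variables and has exponential growth. Also (5.3) holds for all principal series.

*Step 2: tempered representations in general position.* Realize each $\delta_i$, each $\delta'_j$ and $\pi_0$ in (3.1) and (3.2) as a quotient of a principal series. The families $\pi_\alpha,\tau_\beta$ are then quotients of families of principal series. By (A), they have the same Whittaker functions as these principal series. Let $\rho=\rho_{\alpha,\beta}$ be the tensor product of their parameters.

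Take $\alpha,\beta$ purely imaginary. By Step 1 and (B), the functions (6.1) for this $\rho$ are restrictions of one meromorphic function $E$, of exponential growth at infinity in strips. We show that $E$ is entire for $(\alpha,\beta)$ in general position.

By Lemma 3, $E$ is holomorphic on $\operatorname{Re}s>0$. A pole with $\operatorname{Re}s\le0$ must satisfy two conditions.

* By Step 1, it is a pole of $L(s,\rho_{\rm ps})$. So for some index $k$, the number $\operatorname{Im}(s+\beta_k)$ equals one of finitely many affine functions of $\operatorname{Im}\alpha$.
* By Lemma 3 applied to $E^-$, it is a pole of $M_\chi(s)$, hence of (5.2). If $\chi_i,\chi_j$ come from the same block $\delta'_a$, their product is a unitary central character. That factor has no pole in $\operatorname{Re}s<1$. So for some $a\ne b$, the number $\operatorname{Im}(2s+\beta_a+\beta_b)$ lies in a fixed finite set.

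For $a\ne b$, the linear form $\beta_a+\beta_b-2\beta_k$ is nonzero. The two conditions are therefore incompatible outside finitely many real hyperplanes in the space of imaginary $(\alpha,\beta)$. Outside these hyperplanes $E$ is entire.

*Step 3: all generic representations.* By Step 2 and Lemma 4, the function $Z(s,v)/L(s,\rho_{\alpha,\beta})$ is entire in $(s,\alpha,\beta)$ and agrees with $E^-$. Formula (3.6) shows that it is continuous in $v$. Specializing to $\pi,\tau$ and passing to the quotients proves entireness, continuity and (2.3).

It remains to prove rapid decrease. By (3.5), the integrals are stable under multiplication by $s$. So Lemma 3 gives rapid decrease on vertical lines far to the right. On lines far to the left, (5.3) gives polynomial growth. In between, $Z$ has finitely many poles and at most exponential growth. After we clear these poles with a polynomial, Phragmén–Lindelöf convexity gives rapid decrease in every smaller strip. ∎

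## 7. Proof of Theorem 2(b)

In this section $\mathcal Z_0(\tau)$ is also used for reducible ordered $\tau$. The next lemma holds for all $n\ge1$.

**Lemma 7.** *Suppose $\pi$ is a generic quotient of $\operatorname{Ind}_{\bar P}^G(\Sigma\otimes\omega)$, and $\Sigma,\tau$ are ordered. Then $\mathcal Z_0(\tau)\supset\mathcal L(\phi_\Sigma\otimes\phi_\tau)$.*

*Proof.* Use sections $\varphi\in\mathcal S(U,\Sigma)\hat\otimes\tau=\mathcal S(U,\Sigma\hat\otimes\tau)$. Every Schwartz function $F^n\to\Sigma\hat\otimes\tau$ occurs as $\hat\varphi$. By (A), formula (4.1) describes Whittaker functions of $\pi$. Let $v\in\Sigma\hat\otimes\tau$.

If $r=n$, take $\hat\varphi(x)=\Phi(x)v$. Then $\Psi(s,\varphi)$ is Jacquet's integral for $(v,\Phi)$.

If $r<n$, write a row vector as $(x,x')\in F^r\times F^{n-r}$, and put $\bar u_x=1+\sum_{j\le r}x_jE_{nj}$. By (4.1),
$$\Psi(s,\varphi)=\int_{F^r}J\big(s,(\Sigma(\bar u_x)\otimes1)\hat\varphi(x,0,\dots,0,1)\big)\,dx .$$
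Choose $\Phi\in C_c^\infty(F^n)$ with $\int\Phi(x,0,\dots,0,1)\,dx=1$, and take
$$\hat\varphi(x,x')=\Phi(x,x')(\Sigma(\bar u_x)^{-1}\otimes1)v .$$
Then $\Psi(s,\varphi)=J(s,v)$. In both cases (C) finishes the proof. ∎

With the notation of (3.2), write
$$\phi_\pi=\sigma\oplus\phi_+,\qquad \sigma=\bigoplus_i\phi_{\delta_i}|\cdot|^{\alpha_i},\qquad \phi_+=\phi_{\pi_0}\oplus\omega\sigma^\vee .$$
The exponents of $\sigma$ are negative, and those of $\phi_+$ are nonnegative.

**Lemma 8.** *For every ordered $\tau$, we have $\mathcal Z_0(\tau)\supset\mathcal L(\sigma\otimes\phi_\tau)$.*

*Proof.* The representation $\pi_0$ is a quotient of a principal series. Induce in stages through the Siegel parabolic, and take a composition series on $\mathrm{GL}_{n_0}$. This shows that $\pi_0$ is a quotient of $\operatorname{Ind}(\Sigma_0\otimes\omega)$ for some irreducible $\Sigma_0$. By (A), $\Sigma_0$ is generic, hence ordered. (Omit $\Sigma_0$ if $n_0=0$.)

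We claim that the exponents of $\Sigma_0$ are nonnegative. Let $\delta|\det|^\kappa$ be one of its blocks, with $\delta$ unitary. By Lemma 7, $L(s,\phi_{\Sigma_0}\otimes\phi_\delta^\vee)$ is a zeta integral for the tempered pair $(\pi_0,\delta^\vee)$. It is therefore holomorphic on $\operatorname{Re}s>0$ by Lemma 3. It has a pole at $s=-\kappa$, so $\kappa\ge0$.

Consequently $\Sigma=\operatorname{Ind}(\bigotimes_i\delta_i|\det|^{\alpha_i}\otimes\Sigma_0)$ is ordered. By (3.2), $\pi$ is a quotient of $\operatorname{Ind}_{\bar P}^G(\Sigma\otimes\omega)$. Since $L$-factors have no zeros, $\mathcal L(\sigma\otimes\phi_\tau)\subset\mathcal L(\phi_\Sigma\otimes\phi_\tau)$. Apply Lemma 7. ∎

### Finite codimension and the exponent condition

Let $\tau$ be irreducible and generic. Write $L(s)=L(s,\rho)$ and $\mathcal Z=\mathcal Z(\pi,\tau)$. By Stirling's formula,
$$(\mathcal F\zeta)(s)=\gamma(s,\rho)^{-1}\zeta(1-s)$$
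defines a bijection $\mathcal L(\rho^\vee)\to\mathcal L(\rho)$. It satisfies
$$\frac{\mathcal F\zeta(s)}{L(s)}=\frac{\zeta(1-s)}{\varepsilon(\rho)L(1-s,\rho^\vee)}. \tag{7.1}$$
Part (a), applied to $\tau$ and $\tau^*$, gives
$$\mathcal Z=\mathcal Z_0(\tau)+\mathcal F\mathcal Z_0(\tau^*)\subset\mathcal L(\rho). \tag{7.2}$$

Define entire functions
$$A(s)=L(s,\phi_+\otimes\phi_\tau)^{-1},\qquad B(s)=L(1-s,\phi_+\otimes\phi_{\tau^*})^{-1}.$$
By Lemma 8, the first summand in (7.2) contains every $\zeta\in\mathcal L(\rho)$ for which $A$ divides $\zeta/L$. By Lemma 8 and (7.1), the second contains every $\zeta\in\mathcal L(\rho)$ for which $B$ divides $\zeta/L$.

Let $\kappa_{\min},\kappa_{\max}$ be the extreme exponents of $\tau$. Since $\phi_+$ has nonnegative exponents,
$$A(s)=0\ \Rightarrow\ \operatorname{Re}s\le-\kappa_{\min},\qquad B(s)=0\ \Rightarrow\ \operatorname{Re}s\ge1-\kappa_{\max}. \tag{7.3}$$
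So $A$ and $B$ have finitely many common zeros. Let the polynomial $\Delta$ be their greatest common divisor.

Suppose $\zeta\in\mathcal L(\rho)$ and $\Delta$ divides $\zeta/L$. The congruence $Ag\equiv\zeta/L\pmod B$ is solvable in holomorphic germs at each zero of $B$. By the interpolation statement in (C), it has a solution $g\in\mathcal L(0)$. Then
$$\zeta_1=L(s,\sigma\otimes\phi_\tau)\,g=LAg$$
lies in the first summand of (7.2), and $\zeta-\zeta_1$ lies in the second. Hence
$$\mathcal Z\supset\Delta\,\mathcal L(\rho).$$

Taking jets of $\zeta/L$ identifies $\mathcal L(\rho)/\Delta\mathcal L(\rho)$ with $\mathbb C[s]/(\Delta)$. This proves finite codimension. If $\kappa_{\max}-\kappa_{\min}<1$, then $\Delta=1$ by (7.3), so $\mathcal Z=\mathcal L(\rho)$. This covers $r=1$, and also $r=2$ with $\tau$ essentially square-integrable.

### The remaining case $r=2$

Let $\tau=\operatorname{Ind}(\chi_1,\chi_2)$, with exponents $\kappa_1\le\kappa_2$. Since $\mathcal Z$ is a $\mathbb C[s]$-module, its image in $\mathbb C[s]/(\Delta)$ is an ideal. It suffices to find, for each root $s_0$ of $\Delta$, some $\zeta\in\mathcal Z$ with $(\zeta/L)(s_0)\ne0$.

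After twisting $\tau$, we may assume $s_0=\frac12$. Then (7.3) gives $\kappa_1\le-\frac12$ and $\kappa_2\ge\frac12$. By (7.1) and (7.2) we may interchange $\tau$ and $\tau^*$, so assume also that $\kappa_1+\kappa_2\ge0$.

Let $\ell_\chi(v)$ be the value of $Z(s,v)/L(s,\phi_\pi\otimes(\chi_1\oplus\chi_2))$ at $s=\frac12$. It is entire in $\chi$ by Step 3 of §6.

By Step 1 of §6, identity (5.1), divided by the principal-series $L$-factors, extends to all principal series of $G$. Apply it to one with quotient $\pi$. By (B), identity (5.1) then holds for $\pi$ as a meromorphic identity in $\chi$. Dividing by the $L$-factors of $\pi$ gives, for all $\chi$,
$$\ell_{\chi'}(cW\otimes f^c)=\pm\varepsilon(\phi_\pi\otimes\chi_1)\,\ell_\chi(W\otimes f),\qquad\chi'=(\chi_1^*,\chi_2). \tag{7.4}$$

For our $\chi$, the representation $\tau'=\operatorname{Ind}\chi'$ has exponents $0<-\kappa_1\le\kappa_2$, so it is ordered. By Lemma 8 and (3.5), $e^{s^2}L(s,\sigma\otimes\phi_{\tau'})$ is one of its zeta integrals. Its quotient by $L(s,\phi_\pi\otimes\phi_{\tau'})$ is
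$$e^{s^2}/L(s,\phi_+\otimes\phi_{\tau'}).$$
This is nonzero at $\frac12$, because all exponents of $\phi_+\otimes\phi_{\tau'}$ are positive. Thus $\ell_{\chi'}\ne0$. By continuity it is nonzero on a pure tensor, and (7.4) gives $\ell_\chi\ne0$. ∎

## 8. Proof of Theorem 2(c)

For $k\ge1$, let $D_k$ be the representation of $W_{\mathbb R}$ induced from $re^{i\theta}\mapsto e^{ik\theta}$. Let $\pi$ be the generic discrete series with trivial central character and parameter
$$D_1\oplus D_3\oplus\dots\oplus D_{2n-1}.$$
Let $\tau$ be the ordered representation of $\mathrm{GL}_4(\mathbb R)$ with parameter
$$D_1|\cdot|^{-1/2}\oplus D_3|\cdot|^{1/2}.$$

By Speh's criterion (see [SV]), for real $a,b$ the representation induced from the discrete series with parameters $D_k|\cdot|^a$ and $D_l|\cdot|^b$ is reducible only if $|a-b|-|k-l|/2$ is a positive integer. Here that number is $0$. So $\tau$ is irreducible and generic.

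Both $\tau$ and $\tau^*$ have least exponent $-\frac12$. By Lemma 3(3), all elements of $\mathcal Z_0(\tau)$ and $\mathcal Z_0(\tau^*)$ are holomorphic at $s=\frac12$.

On the other hand, $\rho$ contains $D_1\otimes D_1|\cdot|^{-1/2}$, and $\rho^\vee$ contains $D_3\otimes D_3|\cdot|^{-1/2}$. Each of these contains the character $|\cdot|^{-1/2}$. Hence both $L(s,\rho)$ and $L(s,\rho^\vee)$ have a pole at $\frac12$.

By (7.1) and (7.2), $\zeta(s)/L(s,\rho)$ vanishes at $s=\frac12$ for every $\zeta\in\mathcal Z(\pi,\tau)$. ∎
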